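\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Two-dimensionality of steady waves in a channel]{Decay and two-dimensionality of steady gravity waves in a rectangular channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76B15, 76B25, 35Q31, 35B06, 35B40}
\keywords{Three-dimensional water waves; solitary waves; symmetry; exponential decay.}

\begin{abstract}
We study steady irrotational gravity waves in a three-dimensional channel of rectangular cross-section. It is shown that every sufficiently small solitary wave is two-dimensional, and hence a supercritical, symmetric wave of elevation with a single crest. In the long-wave regime this holds for widths up to a constant times the squared depth divided by the amplitude. In narrow channels no smallness of the amplitude is needed. The proof is based on a weighted energy identity for the transverse velocity. In addition, solitary waves of any amplitude, in a channel of any width, are shown to decay exponentially and never to travel at the critical speed.
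\end{abstract}
\maketitle

\section{Introduction}

The solitary wave was first observed in a canal, and it is usually produced in a tank with vertical side walls. Its mathematical theory starts from the assumption that nothing varies across the tank. Under this assumption much is known. Solitary gravity waves exist with small \cite{FH} and large \cite{AT} amplitude, all of them are supercritical \cite{KLW}, and they are symmetric waves of elevation which fall off monotonically from one crest \cite{CS}. Without it one has to consider the fluid domain
\[
\Omega=\{(x,y,z)\mid x\in\R,\ 0<y<b,\ 0<z<h+\eta(x,y)\},
\]
where $b$ is the width of the channel, $h$ the undisturbed depth and $\eta$ the surface elevation. In a frame moving with the wave, the velocity potential $\Phi$ satisfies
\begin{equation}\label{euler}
\begin{aligned}
\Delta\Phi&=0 &&\text{in }\Omega,\\
\partial_n\Phi&=0 &&\text{on }\partial\Omega,\\
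\tfrac12|\nabla\Phi|^2+g\eta&=\tfrac12c^2 &&\text{on }S=\{z=h+\eta\},
\end{aligned}
\end{equation}
with $c>0$ the wave speed and $g$ the gravitational acceleration. In contrast to its two-dimensional counterpart, this boundary-value problem is not elliptic \cite[Section 8]{survey}. For every speed $c$ and every transverse wave number $l=n\pi/b$, $n\geq1$, the dispersion relation
\[
c^2\kappa^2=g\sqrt{\kappa^2+l^2}\,\tanh\big(h\sqrt{\kappa^2+l^2}\big)
\]
has a real root $\kappa$. A solitary wave is thus in resonance with infinitely many oblique wave trains. This rules out a finite-dimensional centre-manifold reduction, as pointed out in \cite{IP}, and it also rules out the maximum principle behind the method of moving planes. To our knowledge it has remained open whether a solitary wave in a rectangular channel has to be two-dimensional, even when its amplitude is small.

\medskip

In this paper we answer the question affirmatively for small waves in a channel of any given width, and for large waves in a narrow channel. Both statements follow from one criterion. Under fixed bounds on the slope, the depth, the velocity and the pressure gradient at the surface, a solitary wave is two-dimensional as soon as
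\begin{equation}\label{criterion}
\gamma\leq\e\min\Big\{\frac cb,\sqrt{\frac gb}\Big\}.
\end{equation}
Here $\gamma$ measures the rate of strain of the flow together with the relative rate of change of that pressure gradient, and $\e>0$ depends only on the bounds. For long waves of amplitude $\alpha$ a finer argument reaches all widths
\begin{equation}\label{KPscale}
b\leq \e\, h^2/\alpha .
\end{equation}
The length $h^2/\alpha$ is the transverse scale of the Kadomtsev--Petviashvili (KP) equation, on which transverse variations become as important as nonlinearity and dispersion. We assume no sign, symmetry or rate of decay, nor closeness to a known wave. If $c^2\neq gh$, the flow only needs to become uniform at one end of the channel, and the criterion \eqref{criterion} also covers flows over a two-dimensional obstacle. We do not settle the question for large waves in wide channels, or for widths beyond \eqref{KPscale}.

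\medskip

Let us recall what is known in three dimensions. With surface tension only finitely many modes resonate, and small waves can be studied by spatial dynamics \cite{GM}. In that case solitary waves that vary periodically in the transverse direction do exist \cite{GHS,GSW}, and for strong surface tension they appear on the KP scale. Without surface tension, small doubly periodic waves on deep water were constructed in \cite{IP}. Infinite-dimensional centre manifolds have been used for a model equation in \cite{PQ}, and the resonances in channels of non-rectangular section are discussed in \cite{IbP}. Gravity waves on the whole plane that decay in all horizontal directions were excluded by Craig \cite{Craig} under a sign condition, and recently without one by Lokharu and Nilsson \cite{LN}. The proof in \cite{LN} uses a dilation in the transverse variable, which side walls do not permit. Rousset and Sun \cite{RS} proved that small line solitary waves are linearly stable under transverse perturbations. Their result concerns the linearization about a given wave and does not classify solutions of \eqref{euler}. Finally, two-dimensionality is known to be enforced by a constant nonzero vorticity \cite{Wahlen,CFWW}, through a mechanism that is absent for irrotational flow.

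\medskip

Section \ref{sec:prel} fixes the setting. In Section \ref{sec:decay} we show that any solution with $c^2\neq gh$ which becomes uniform at one end does so exponentially fast, and that there are no solitary waves with $c^2=gh$. Neither the amplitude nor the width is restricted there. Section \ref{sec:2d} contains the main results, Theorems \ref{thm:main} and \ref{thm:wide}. The transverse velocity $w=\Phi_y$ solves the linearized equations and vanishes on the walls. We consider its energy, in the form familiar from the Cauchy problem \cite{Lannes}, with a monotone weight as in the stability theory \cite{PS,RS}. When the weight is a function of $\Phi$, the energy flux reduces, up to errors we can control, to the nonnegative quantity $|\nabla\Phi\times\nabla w|^2$, and this dominates $\nabla w$ by an inequality of Korn type. No linear operator has to be inverted, so the resonances cause no small divisors. The consequences for solitary waves are drawn in Section \ref{sec:sol}, and the Korn-type inequality is proved in the appendix.

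\section{Preliminaries}\label{sec:prel}

We allow the bottom of $\Omega$ to be given by $z=\beta(x)$, where $\beta\in C^2_b(\R)$ vanishes for $x\leq0$. The subscript $b$ indicates that all derivatives up to the stated order are bounded. Write
\[
\uu=\nabla\Phi,\qquad q=|\uu|,\qquad \nabla'=(\partial_y,\partial_z),
\]
and let $e_x$ and $e_z$ be the unit vectors along the channel and in the vertical direction.

\emph{By a solution we always mean a classical solution of \eqref{euler} with $\eta\in C^2_b(\R\times[0,b])$, $\uu\in C^3_b(\overline\Omega)$ and $\inf(h+\eta-\beta)>0$, such that}
\begin{equation}\label{upstream}
\uu\to ce_x\quad\text{uniformly as }x\to-\infty .
\end{equation}
Then also $\eta\to0$ as $x\to-\infty$. A solution is \emph{two-dimensional} if $\Phi_y$ and $\eta_y$ vanish identically. It is a \emph{solitary wave} if $\beta=0$, $\eta\not\equiv0$, and \eqref{upstream} holds as $x\to+\infty$ as well. The reflection $(x,\Phi)\mapsto(-x,-\Phi)$ exchanges the two ends of a solitary wave.

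The pressure $P=\frac12(c^2-q^2)+g(h-z)$ vanishes on $S$ and satisfies the Euler equations
\begin{equation}\label{momentum}
\Div(\uu\otimes\uu)+\nabla P=-ge_z .
\end{equation}
Functions on $S$ are regarded as functions of $(x,y)$, and $\int_S$ denotes integration with respect to $\mathrm{d}x\dd y$. On $S$ we set
\[
N=(-\eta_x,-\eta_y,1),\qquad V=(\Phi_x,\Phi_y)|_S,\qquad a=-P_z|_S=g+(\uu\cdot\nabla\Phi_z)|_S .
\]
The function $a$ is the Taylor coefficient. Since $\uu\cdot N=0$, every $f\in C^1(\overline\Omega)$ satisfies
\begin{equation}\label{tangential}
V\cdot\nabla(f|_S)=(\uu\cdot\nabla f)|_S .
\end{equation}
Differentiation of the Bernoulli condition gives
\begin{equation}\label{slope}
a\,\eta_x=-\uu\cdot\nabla\Phi_x,\qquad a\,\eta_y=-\uu\cdot\nabla\Phi_y\qquad\text{on }S.
\end{equation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, and $A\eqsim B$ if $A\lesssim B\lesssim A$. What $C$ may depend on is stated in each proof.

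\section{Decay of steady waves}\label{sec:decay}

The weight used in Section \ref{sec:2d} requires a rate in \eqref{upstream}. Because of the real roots of the dispersion relation, the linear problem has no decaying Green's function from which to read it off. We obtain it from the conservation laws instead. Throughout this section $\phi=\Phi-cx$, and $\Sigma_x$ is the cross-section of $\Omega$ at $x$.

\subsection{Flux identities}
The first two identities below express the constancy of the mass flux and of the flow force, cf.\ \cite{BL}. The third is a three-dimensional form of an identity due to Starr \cite{Starr}.

\begin{lem}\label{lem:flux}
Any solution satisfies, for $x\leq0$,
\begin{align}
\int_{\Sigma_x}\phi_x+c\int_0^b\eta\dd y&=0,\label{mass}\\
\int_{\Sigma_x}\big(\phi_x^2-|\nabla'\phi|^2\big)&=g\int_0^b\eta^2\dd y,\label{force}\\
\frac{\mathrm d}{\mathrm dx}\int_{\Sigma_x}z\,\Phi_x\Phi_z&=\int_0^b\Big((c^2-gh)\eta-\frac32g\eta^2\Big)\dd y-\int_{\Sigma_x}\phi_y^2 .\label{starr}
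\end{align}
If $\beta=0$, these identities hold for all $x\in\R$.
\end{lem}

\begin{proof}
The mass flux $\int_{\Sigma_x}\Phi_x$ is constant, and equals $cbh$ by \eqref{upstream}. This is \eqref{mass}. By \eqref{momentum} the field $\Phi_x\uu+Pe_x$ is divergence free, and it has no flux through the surface, the walls or a flat bottom. Hence
\[
\int_{\Sigma_x}(P+\Phi_x^2)=b\big(c^2h+\tfrac12gh^2\big).
\]
Inserting
\[
P+\Phi_x^2=c^2+c\phi_x+\tfrac12\big(\phi_x^2-|\nabla'\phi|^2\big)+g(h-z)
\]
and using \eqref{mass}, we get \eqref{force}. The field $z\Phi_z\uu+zPe_z$ has no flux through these boundaries either, and its divergence is $\phi_z^2+P-gz$. The left-hand side of \eqref{starr} therefore equals
\begin{multline*}
\int_{\Sigma_x}\Big(\phi_z^2-c\phi_x-\tfrac12|\nabla\phi|^2+g(h-2z)\Big)\\
=\int_0^b\big((c^2-gh)\eta-g\eta^2\big)\dd y+\frac12\int_{\Sigma_x}\big(\phi_z^2-\phi_x^2-\phi_y^2\big).
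\end{multline*}
It remains to eliminate $\phi_x^2$ by means of \eqref{force}.
\end{proof}

\begin{cor}\label{cor:critical}
There is no solitary wave with $c^2=gh$.
\end{cor}

\begin{proof}
For a solitary wave $\int_{\Sigma_x}z\Phi_x\Phi_z\to0$ as $x\to\pm\infty$. If $c^2=gh$, integration of \eqref{starr} over $\R$ forces $\eta\equiv0$.
\end{proof}

We also need a virial identity. It combines \eqref{force} with the kinetic energy identity, and is a longitudinal relative of the identity in \cite{LN}. In terms of $\phi$ the conditions on $S$ read
\begin{equation}\label{surface}
N\cdot\nabla\phi=c\eta_x,\qquad c\,\partial_x(\phi|_S)+g\eta=r,\qquad\text{where}\quad r=c\eta_x\phi_z-\tfrac12|\nabla\phi|^2 .
\end{equation}

\begin{lem}\label{lem:virial}
For $x\leq0$ the function
\[
I(x)=\int_{\Sigma_x}\phi\,\phi_x+c\int_0^b\eta\,\phi|_S\dd y
\]
satisfies, with a constant independent of $x$,
\[
I'(x)=2\int_{\Sigma_x}|\nabla'\phi|^2+\int_0^b\eta\, r\dd y,\qquad |I(x)|\lesssim\int_{\Sigma_x}|\nabla\phi|^2 .
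\]
\end{lem}

\begin{proof}
Green's formula and the first condition in \eqref{surface} show that the derivative of $\int_{\Sigma_x}\phi\phi_x$ is $\int_{\Sigma_x}|\nabla\phi|^2-c\int_0^b\eta_x\phi|_S\dd y$. Thus
\[
I'(x)=\int_{\Sigma_x}|\nabla\phi|^2+c\int_0^b\eta\,\partial_x(\phi|_S)\dd y ,
\]
and the formula follows from \eqref{surface} and \eqref{force}. In view of \eqref{mass}, the value of $I(x)$ does not change if we subtract from $\phi$ its mean over $\Sigma_x$. The bound then follows from the Poincar\'e and trace inequalities on $\Sigma_x$, because $g\int_0^b\eta^2\dd y\leq\int_{\Sigma_x}\phi_x^2$ by \eqref{force}.
\end{proof}

\subsection{Exponential decay}
The virial identity controls only $\nabla'\phi$. Away from the critical speed this turns out to be enough.

\begin{thm}[Exponential decay]\label{thm:decay}
For any solution with $c^2\neq gh$ there are $C,\theta>0$ such that
\[
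|\eta|+|\uu-ce_x|+|D\uu|+|D^2\uu|\leq Ce^{\theta x}\qquad\text{for }x\leq0 .
\]
In particular, every solitary wave decays exponentially at both ends.
\end{thm}

\begin{proof}
Constants may depend on the solution. For $t\leq-1$ let $Q_t$ and $S_t$ be the parts of $\Omega$ and $S$ where $t<x<t+1$. The sets $Q_t$ are uniformly bi-Lipschitz images of a cube and have a uniform cone property. Put
\[
A(t)=\|\nabla\phi\|_{L_2(Q_t)},\qquad B(t)=\|\nabla'\phi\|_{L_2(Q_t)} .
\]
All $o$-symbols refer to $t\to-\infty$. As $\nabla\phi$ is bounded in $C^3$ and tends to zero uniformly, it tends to zero in $C^2(\overline{Q_t})$. By \eqref{surface} we have $|r|\lesssim|\nabla\phi|^2$. The trace embedding $H^1(Q_t)\subset L_4(S_t)$ and interpolation then yield
\begin{equation}\label{rsmall}
\|r\|_{L_2(S_t)}\lesssim\|\nabla\phi\|_{H^1(Q_t)}^2\lesssim A\,\|\nabla\phi\|_{H^2(Q_t)}=o(A).
\end{equation}

We claim that $A\lesssim B$ for all sufficiently negative $t$. Let $\lambda$ be the mean of $\phi_x$ over $Q_t$, so that $|\lambda|\lesssim A$. Lemma \ref{lem:korn}(i) gives
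\begin{equation}\label{kornphi}
\|\nabla\phi-\lambda e_x\|_{L_2(Q_t)}\lesssim B .
\end{equation}
Fix $\chi\in C_c^\infty(0,1)$ with integral one and let $\langle f\rangle=b^{-1}\int_S\chi(x-t)f$. Integrating \eqref{mass} against $\chi(x-t)$ and using \eqref{kornphi}, we find $(h+\langle\eta\rangle)\lambda+c\langle\eta\rangle=O(B)$. Since $\eta\to0$, this means that
\[
h\lambda+c\langle\eta\rangle=O(B)+o(A).
\]
By \eqref{kornphi} and the trace inequality, $\phi|_S-\lambda x$ differs from a constant by $O(B)$ in $L_2(S_t)$. An integration by parts gives $\langle\partial_x(\phi|_S)\rangle=\lambda+O(B)$, and so \eqref{surface} and \eqref{rsmall} imply
\[
c\lambda+g\langle\eta\rangle=O(B)+o(A).
\]
The determinant of these two equations is $gh-c^2\neq0$. Hence $\lambda=O(B)+o(A)$, and the claim follows from \eqref{kornphi}.

Now $\|\eta\|_{L_2(S_t)}\lesssim A$ by \eqref{force}. Lemma \ref{lem:virial}, \eqref{rsmall} and the claim show that
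\[
I(t+1)-I(t)=2B^2+o(A^2)\geq c_1A^2\qquad\text{for }t\leq t_*,
\]
with some $c_1>0$ and $t_*\leq-1$. As $I\to0$ at $-\infty$, summation gives
\[
G(t):=\int_{\Omega\cap\{x<t\}}|\nabla\phi|^2\leq c_1^{-1}I(t)\lesssim G'(t)\qquad\text{for }t\leq t_*,
\]
where the last step is the bound in Lemma \ref{lem:virial}. Thus $G$, and with it $A$, decays exponentially as $t\to-\infty$. Interpolation between $L_2(Q_t)$ and $C^3(\overline{Q_t})$ transfers the decay, with a smaller exponent, to the $C^2$-norm of $\nabla\phi$. The Bernoulli condition transfers it to $\eta$. The statement on solitary waves follows from Corollary \ref{cor:critical} and reflection.
\end{proof}

\section{Two-dimensionality of steady waves}\label{sec:2d}

In this section we consider solutions with
\begin{equation}\label{standing}
c^2\neq gh,\qquad \inf_\Omega\Phi_x>0,\qquad\inf_S a>0 .
\end{equation}
The last two conditions exclude stagnation and degeneration of the Taylor coefficient. Let $\Gamma=|D\uu|$ in $\Omega$ and $\Gamma=|D\uu|+|V\cdot\nabla\log a|$ on $S$. The quantity in \eqref{criterion} is
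\[
\gamma=\sup_{\Omega\cup S}\Gamma .
\]

\subsection{The transverse velocity}
We set $w=\Phi_y$ and $\xi=\eta_y$.

\begin{lem}\label{lem:linear}
The function $w$ is harmonic in $\Omega$, vanishes on the side walls, and has vanishing normal derivative on the bottom. On $S$,
\begin{equation}\label{linear}
N\cdot\nabla w=\Div(\xi V),\qquad \uu\cdot\nabla w=-a\xi .
\end{equation}
\end{lem}

\begin{proof}
The condition on the walls is part of \eqref{euler}, and that on the bottom holds because $\beta$ is independent of $y$. The second equation in \eqref{linear} is contained in \eqref{slope}. Differentiating $\Phi_z=\Phi_x\eta_x+\Phi_y\eta_y$ along $S$ with respect to $y$, we get
\[
N\cdot\nabla w=V\cdot\nabla\xi+\xi\,(\Phi_{xz}\eta_x+\Phi_{yz}\eta_y-\Phi_{zz}).
\]
The last bracket equals $\Div V$, since $\Phi$ is harmonic.
\end{proof}

The weight must be bounded upstream, decay downstream, and vary faster than the coefficients in \eqref{linear} everywhere. Theorem \ref{thm:decay} makes these requirements compatible.

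\begin{lem}\label{lem:weight}
Assume \eqref{standing} and let $\tau>0$. There is a smooth function $m\colon\R\to(0,1)$ with $\rho=-m'>0$ such that $m(\Phi)$ and $\rho(\Phi)$ decay exponentially as $x\to+\infty$, and
\begin{equation}\label{weight}
\rho\leq\tau m,\qquad|\rho^{(j)}|\leq C\tau^j\rho\quad(j=1,2,3),\qquad \Gamma\, m(\Phi)\leq\frac{2\gamma}{\tau}\rho(\Phi),
\end{equation}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Along the lower edge of the channel, the derivative of $x\mapsto\Phi(x,0,\beta(x))$ is $(1+\beta'^2)\Phi_x$, which lies between two positive constants. The oscillation of $\Phi$ over a cross-section is bounded. Hence $\Phi/x$ lies between two positive constants for large $|x|$. As $\Gamma$ is bounded by a multiple of $|D\uu|+|D^2\uu|$, Theorem \ref{thm:decay} provides $\theta\in(0,\tau]$ and $t_0\in\R$ such that
\[
\Gamma\leq\gamma\min\big\{1,e^{\theta(\Phi-t_0)}\big\}.
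\]
Define
\[
\mu(t)=\frac{\tau}{1+e^{-\theta(t-t_0)}},\qquad m(t)=\exp\Big(-\int_{-\infty}^t\mu(s)\dd s\Big).
\]
Then $\rho=\mu m$, and all assertions follow from the bounds $\frac\tau2\min\{1,e^{\theta(t-t_0)}\}\leq\mu\leq\tau$ and $|\mu^{(j)}|\lesssim\theta^j\mu$.
\end{proof}

From now on $m$, $\rho$ and the derivatives of $\rho$ are evaluated at $\Phi$. We put $k=\rho q^2=-\uu\cdot\nabla m$ and
\[
K=\int_\Omega k|\nabla w|^2,\qquad U=\int_S ka\,\xi^2,\qquad T=\int_\Omega\rho\,|\uu\times\nabla w|^2 .
\]
Here $K$ and $U$ are weighted kinetic and potential energies. The functions $w$, $\nabla w$ and $\xi$ are bounded, and they decay exponentially as $x\to-\infty$ by Theorem \ref{thm:decay} and \eqref{slope}. The weights are bounded and decay exponentially as $x\to+\infty$. Hence all integrals below converge, and integration by parts produces no terms at infinity.

\begin{lem}[Energy identities]\label{lem:energy}
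One has
\begin{equation}\label{identities}
T=R_1+\tfrac12R_2,\qquad K-U=R_2,
\end{equation}
where
\begin{align*}
R_1&=-\int_\Omega m\,\nabla w\cdot D\uu\,\nabla w+\frac12\int_S ma\,\xi^2\big(V\cdot\nabla\log a-\Div V\big),\\
R_2&=-\int_\Omega w\,\nabla k\cdot\nabla w-\int_S w\,\xi\;\uu\cdot\nabla k .
\end{align*}
\end{lem}

\begin{proof}
Consider the vector field
\[
X=m\Big((\uu\cdot\nabla w)\nabla w-\tfrac12|\nabla w|^2\uu\Big).
\]
Since $\Delta w=0$, $\Div\uu=0$, $\nabla m=-\rho\uu$ and $(\uu\cdot\nabla w)^2=q^2|\nabla w|^2-|\uu\times\nabla w|^2$,
\[
\Div X=m\,\nabla w\cdot D\uu\,\nabla w-\tfrac12k|\nabla w|^2+\rho\,|\uu\times\nabla w|^2 .
\]
The velocity is tangent to the whole boundary. On the bottom $\partial_nw=0$, and on the walls $\uu\cdot\nabla w=0$ because $w=0$ there. So $X$ has flux only through $S$, and by \eqref{linear} this flux is
\begin{align*}
-\int_S ma\,\xi\Div(\xi V)&=\frac12\int_S\xi^2\big(V\cdot\nabla(ma)-ma\Div V\big)\\
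&=-\frac12U+\frac12\int_S ma\,\xi^2\big(V\cdot\nabla\log a-\Div V\big).
\end{align*}
Here we used \eqref{tangential} and the fact that $V$ is tangent to the lines $y=0$ and $y=b$. The divergence theorem gives $T=\frac12(K-U)+R_1$. Applied to the field $kw\nabla w$, it gives in the same way
\[
K+\int_\Omega w\,\nabla k\cdot\nabla w=\int_S kw\Div(\xi V)=U-\int_S w\,\xi\;\uu\cdot\nabla k .
\]
This is the second identity, and the first one follows.
\end{proof}

\subsection{A criterion for two-dimensionality}
We can now prove the main result. The constant $\e$ in it depends neither on the Froude number nor on how deep the channel is compared with its width.

\begin{thm}[Two-dimensionality]\label{thm:main}
For every $L\geq1$ there exists $\e>0$ with the following property. Consider a solution with $c^2\neq gh$ which satisfies
\begin{equation}\label{bounds}
|\nabla\eta|,|\beta'|\leq L,\qquad h+\eta-\beta\geq\frac bL,\qquad \frac cL\leq\Phi_x\leq q\leq Lc,\qquad a\geq\frac gL .
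\end{equation}
If $\gamma\leq\e\min\{c/b,\sqrt{g/b}\}$, then the solution is two-dimensional.
\end{thm}

\begin{proof}
Constants depend only on $L$, and we take $\e\leq1$. By rescaling length and time we may assume that $b=c=1$, so that $\gamma\leq\e\min\{1,\sqrt g\}$. Apply Lemma \ref{lem:weight} with
\[
\tau=\sqrt\e\,\min\{1,\sqrt g\}.
\]
Then $\gamma\leq\sqrt\e\,\tau$, and \eqref{weight} and \eqref{bounds} give
\begin{equation}\label{kbounds}
k\eqsim\rho,\qquad|\nabla k|\lesssim\tau k,\qquad\Gamma m\lesssim\sqrt\e\,k .
\end{equation}

We first cut $\Omega$ into cells of unit size. Over each square $(j,j+1)\times(0,1)$, $j\in\mathbb Z$, the depth $H=h+\eta-\beta$ is at least $1/L$ and oscillates by at most $3L$. Let $n_j$ be the least integer not smaller than the infimum of $H$ over the square, and divide every vertical segment of fluid above the square into $n_j$ equal parts. Since
\[
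\frac1{2L}\leq\frac H{n_j}\leq1+3L ,
\]
the resulting cells $Q$ are bi-Lipschitz images of the unit cube, with constants depending only on $L$. Each has a face on the wall $y=0$, where $w$ vanishes.

Let $e$ be the direction of $\uu$ at some point of a cell $Q$. Then $e\cdot e_x\geq L^{-2}$, and the oscillation of $\uu$ over $Q$ is $O(\e)$. Lemma \ref{lem:korn}(ii) yields
\[
\|w\|_{H^1(Q)}+\|w\|_{L_2(\partial Q)}\lesssim\|e\times\nabla w\|_{L_2(Q)}\lesssim\|\uu\times\nabla w\|_{L_2(Q)}+\e\|\nabla w\|_{L_2(Q)} .
\]
For small $\e$ the last term is absorbed by the left-hand side. By \eqref{kbounds} the weights vary by at most a bounded factor on each cell. Squaring, multiplying by the weight and summing over the cells, we obtain
\begin{equation}\label{coercive}
K+\int_\Omega kw^2+\int_Skw^2\lesssim T\leq K .
\end{equation}

Next we estimate the remainders. The formula for $\Div V$ in the proof of Lemma \ref{lem:linear} shows that $|\Div V|\lesssim|D\uu|$. Hence $|R_1|\lesssim\sqrt\e\,(K+U)$ by \eqref{kbounds}. Moreover $\int_Sk\xi^2\leq LU/g$, so \eqref{kbounds}, \eqref{coercive} and the Cauchy--Schwarz inequality give
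\[
|R_2|\lesssim\tau K+\frac{\tau}{\sqrt g}\sqrt{KU}\lesssim\sqrt\e\,(K+U).
\]
For small $\e$, the second identity in \eqref{identities} now implies $U\leq2K$. The first identity and \eqref{coercive} then give
\[
K\lesssim T\lesssim\sqrt\e\,K .
\]
If $\e$ is small enough, $K=0$ and hence $U=0$. Thus $\xi=0$, and $w=0$ by \eqref{coercive}.
\end{proof}

The criterion can be met by making either the wave or the width small.

\begin{cor}[Small waves]\label{cor:small}
Let $\beta=0$, and let $b,h,g,c_0>0$ be given. There exists $\delta>0$ such that every solution with $c\leq c_0$, $c^2\neq gh$ and
\[
\|\uu-ce_x\|_{C^2(\overline\Omega)}\leq\delta c
\]
is two-dimensional.
\end{cor}

\begin{proof}
With constants depending on $b,h,g,c_0$, the Bernoulli condition and the definition of $a$ give $|\eta|+|a-g|\lesssim\delta$. For small $\delta$ it follows from \eqref{slope} that $|\nabla\eta|\lesssim\delta$, and then $\gamma\lesssim\delta c$. So Theorem \ref{thm:main} applies with $L=\max\{2,2b/h\}$.
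\end{proof}

\begin{cor}[Narrow channels]\label{cor:narrow}
Let $g=h=1$. For every $M\geq1$ there exists $b_0>0$ such that, in a channel of width $b\leq b_0$, every solution with $c\neq1$ and
\[
|\beta'|\leq M,\qquad\|\uu\|_{C^2(\overline\Omega)}\leq M,\qquad \Phi_x\geq\frac1M,\qquad a\geq\frac1M,\qquad 1+\eta-\beta\geq\frac1M
\]
is two-dimensional.
\end{cor}

\begin{proof}
By \eqref{upstream} we have $1/M\leq c\leq M$. By \eqref{slope} the slope $|\nabla\eta|$, and therefore $\gamma$, is bounded in terms of $M$. Hence \eqref{bounds} holds for $b\leq1$ with $L$ depending only on $M$, while $\min\{c/b,b^{-1/2}\}\to\infty$ as $b\to0$.
\end{proof}

\begin{remark}
Nothing is assumed about limits as $x\to+\infty$. Theorem \ref{thm:main} thus covers hydraulic falls, and flows with a train of lee waves behind an obstacle. Some condition at one end is natural, since the oblique wave trains solve the linearized problem and are bounded.
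\end{remark}

\subsection{Long waves in wide channels}
The constant in Theorem \ref{thm:main} deteriorates as $b/h$ grows. For long waves we can follow the dependence on the width up to the KP scale. The additional ingredients are an anisotropic version of \eqref{coercive} and a cancellation between the two terms of $R_2$ near the critical speed.

\begin{thm}[Wide channels]\label{thm:wide}
Let $g=h=1$, $\beta=0$ and $b\geq1$. There is an absolute constant $\e_0>0$ with the following property. If a solution with $c\neq1$ satisfies
\begin{equation}\label{long}
|c-1|+\|\uu-ce_x\|_\infty\leq\delta^2,\qquad\|D\uu\|_\infty+\|D^2\uu\|_\infty\leq\delta^3
\end{equation}
for some $\delta>0$ with $b\,\delta^2\leq\e_0$, then it is two-dimensional.
\end{thm}

\begin{proof}
All constants are absolute. Put $\e=b\delta^2$, so that $\delta^2\leq\e\leq\e_0$. For small $\e_0$, it follows from \eqref{long}, the Bernoulli condition and \eqref{slope} that
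\[
|\uu-e_x|+|\eta|\lesssim\delta^2,\qquad|a-1|+|\nabla\eta|+|\Div V|+\gamma\lesssim\delta^3 .
\]
In particular \eqref{standing} holds. We apply Lemma \ref{lem:weight} with $\tau=\delta$, which gives
\begin{equation}\label{R1wide}
|R_1|\lesssim\delta^2(K+U).
\end{equation}
The oscillation of $\Phi$ over a cross-section is $O(b\delta^2)$. Hence $k\eqsim\rho\eqsim\rho_0$, where $\rho_0(x)=\rho(\Phi(x,0,0))$ satisfies $|\rho_0'|\lesssim\delta\rho_0$. Set
\[
Y=\int_\Omega\rho\,|\nabla'w|^2 .
\]
In each cross-section we integrate $w_y$ from the wall in the layer $0<z<\frac12$, and then $w_z$ in the vertical direction. This yields
\begin{equation}\label{poincare}
\int_\Omega\rho w^2+\int_S\rho w^2\lesssim b^2Y .
\end{equation}

We first show that
\begin{equation}\label{aniso}
K\lesssim bY\qquad\text{and}\qquad Y\lesssim T .
\end{equation}
Take $\chi\in C_c^\infty(0,\frac12)$ with integral one, and let $\bar w(x,y)=\int\chi(z)w\dd z$. This function vanishes on the walls, and $\bar w_{xx}+\bar w_{yy}=\int\chi'w_z\dd z$. Multiplying by $\rho_0\bar w$, integrating by parts and using \eqref{poincare}, we get
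\[
\iint\rho_0|\nabla\bar w|^2\lesssim\delta b\,Y^{1/2}\Big(\iint\rho_0\bar w_x^2\Big)^{1/2}+bY .
\]
Since $\delta^2b^2\leq b$, this implies $\iint\rho_0\bar w_x^2\lesssim bY$. Now cut $\Omega$ into vertical columns $Q$ over rectangles with side lengths in $[\frac12,1]$. By Lemma \ref{lem:korn}(i), $w_x$ differs from a constant by $O(\|\nabla'w\|_{L_2(Q)})$ in $L_2(Q)$. The average $\bar w_x$ differs from the same constant by as little. Consequently
\[
\|w_x\|_{L_2(Q)}\lesssim\|\bar w_x\|_{L_2(Q)}+\|\nabla'w\|_{L_2(Q)} ,
\]
and weighted summation gives $K\lesssim bY$. Furthermore,
\[
|\nabla'w|=|e_x\times\nabla w|\leq|\uu\times\nabla w|+\delta^2|\nabla w| ,
\]
so $Y\lesssim T+\delta^4K\lesssim T+\e Y$. This proves \eqref{aniso}.

We turn to $R_2$. By \eqref{weight} and \eqref{long},
\[
\nabla k=\rho'\uu+O(\delta^3\rho)\quad\text{in }\Omega,\qquad\uu\cdot\nabla k=a\rho'+O(\delta^3\rho)\quad\text{on }S .
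\]
Using $a\xi=-\uu\cdot\nabla w$, \eqref{tangential} and \eqref{poincare}, we may therefore write
\[
R_2=-\frac12\int_\Omega\rho'\,\uu\cdot\nabla(w^2)+\frac12\int_S\rho'\,V\cdot\nabla(w^2|_S)+O\Big(\delta^3b\sqrt{Y(K+U)}\Big).
\]
The error term is $O(\e Y+\delta^2(K+U))$, because $\delta^3b=\e\delta$. Let $f=\rho''q^2$. After integration by parts, the sum of the first two terms becomes
\begin{equation}\label{cancel}
\frac12\Big(\int_\Omega fw^2-\int_Sfw^2\Big)-\frac12\int_S\rho'w^2\Div V .
\end{equation}
By \eqref{poincare} the last integral is $O(\delta^4b^2Y)$. In the bracket the leading contributions cancel, since the depth is close to one. Indeed $|f|\lesssim\delta^2\rho$ and $|f_z|\lesssim\delta^5\rho$, and on every vertical segment
\[
\Big|\int_0^{1+\eta}fw^2\dd z-(fw^2)|_S\Big|\leq|\eta|\,\big|(fw^2)|_S\big|+2\int_0^{1+\eta}\big(|f_z|w^2+2|fww_z|\big)\dd z .
\]
Integrating in $(x,y)$ and using \eqref{poincare} once more, we see that \eqref{cancel} is $O(\delta^4b^2Y+\delta^2bY)=O(\e Y)$. Together with \eqref{R1wide} this gives
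\[
|R_1|+|R_2|\lesssim\e Y+\delta^2(K+U).
\]
For small $\e_0$ the second identity in \eqref{identities} now implies $U\lesssim K+Y\lesssim bY$. The first identity and \eqref{aniso} then yield
\[
Y\lesssim T\lesssim\e Y+\delta^2bY=2\e Y .
\]
Hence $Y=0$ if $\e_0$ is small enough. By \eqref{poincare} and \eqref{linear}, $w=0$ and $\xi=0$.
\end{proof}

\begin{remark}
The bounds \eqref{long} are those of the Korteweg--de Vries scaling for a wave of amplitude $\alpha\eqsim\delta^2h$. In dimensional variables the condition on the width is therefore \eqref{KPscale}.
\end{remark}

\section{Symmetry of solitary waves}\label{sec:sol}

We finally combine the above with two results on plane waves. Consider a nontrivial two-dimensional irrotational solitary gravity wave of class $C^3$ with $\inf\Phi_x>0$. Kozlov, Lokharu and Wheeler \cite{KLW} proved that any such wave satisfies $c^2>gh$. Craig and Sternberg \cite{CS} proved that any such wave with $c^2>gh$ is a wave of elevation, symmetric about a vertical line and strictly monotone on each side of it.

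\begin{thm}[Solitary waves in a channel]\label{thm:solitary}
Suppose that a solitary wave satisfies the hypotheses of Theorem \ref{thm:main}, Corollary \ref{cor:small}, Corollary \ref{cor:narrow} or Theorem \ref{thm:wide}, with the requirement $c^2\neq gh$ left out. Then it is two-dimensional and $c^2>gh$. After a translation in $x$, the profile $\eta$ is positive, even and strictly decreasing on $(0,\infty)$, and it decays exponentially.
\end{thm}

\begin{proof}
Corollary \ref{cor:critical} shows that $c^2\neq gh$. Hence the wave is two-dimensional by the results of Section \ref{sec:2d}, and in each of the four cases $\inf\Phi_x>0$. The remaining assertions follow from \cite{KLW}, \cite{CS} and Theorem \ref{thm:decay}.
\end{proof}

\begin{remark}
By Theorem \ref{thm:decay} we may integrate \eqref{starr} over $\R$. Every solitary wave in a rectangular channel therefore satisfies
\[
(c^2-gh)\int_S\eta=\frac32\,g\int_S\eta^2+\int_\Omega\Phi_y^2 .
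\]
For the waves in Theorem \ref{thm:solitary} this gives $0<c^2-gh\leq\frac32g\max\eta$, so small waves have nearly critical speed. In that regime the two-dimensional problem reduces to a planar system with a single small homoclinic orbit \cite{Mielke,GW}. The classical waves of \cite{FH} are thus, up to translation, the only small solitary waves of the three-dimensional problem, smallness being understood as in Corollary \ref{cor:small}.
\end{remark}

\appendix
\section{}

The following inequality of Korn type says that two derivatives of a harmonic function control the third up to a constant. Its proof is the usual duality argument for Korn's inequality.

\begin{lem}\label{lem:korn}
Let $Q\subset\R^3$ be the image of the unit cube under an $M$-bi-Lipschitz map, let $e$ be a unit vector, and let $f\in H^1(Q)$ be harmonic. The following hold with constants depending only on $M$.
\begin{itemize}
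\item[(i)] If $\lambda$ is the mean of $e\cdot\nabla f$ over $Q$, then
\[
\|\nabla f-\lambda e\|_{L_2(Q)}\lesssim\|e\times\nabla f\|_{L_2(Q)} .
\]
\item[(ii)] If one face of $Q$ lies in the plane $y=0$, if $f$ vanishes on that face, and if $e\cdot e_x\geq1/M$, then
\[
\|f\|_{H^1(Q)}+\|f\|_{L_2(\partial Q)}\lesssim\|e\times\nabla f\|_{L_2(Q)} .
\]
\end{itemize}
\end{lem}

\begin{proof}
Choose orthonormal coordinates $(x_1,x_2,x_3)$ whose first axis has direction $e$, and let $F=\partial_1f-\lambda$. The set $Q$ is a John domain with constants depending only on $M$. Since $F$ has mean zero, there is by \cite{ADM} a vector field $v\in H^1_0(Q)^3$ with $\Div v=F$ and $\|Dv\|_{L_2}\lesssim\|F\|_{L_2}$. As $f$ is harmonic, $\int_Q\nabla f\cdot\nabla v_1=0$. Moreover $\int_Q\partial_1f\,\partial_jv_j=\int_Q\partial_jf\,\partial_1v_j$ for $j=2,3$. Hence
\[
\|F\|_{L_2}^2=\int_Q\partial_1f\,\Div v=\sum_{j=2,3}\int_Q\partial_jf\,(\partial_1v_j-\partial_jv_1)\lesssim\|e\times\nabla f\|_{L_2}\|F\|_{L_2},
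\]
which proves (i).

By (i) and the Poincar\'e and trace inequalities, $f-\lambda x_1$ differs from a constant by $O(\|e\times\nabla f\|_{L_2(Q)})$ in $L_2(\partial Q)$. In the situation of (ii) the same is then true of $\lambda x_1$ on the face where $f=0$. This face contains a disc of radius $1/(2M)$, and the derivative of $x_1$ in the tangential direction $e_x$ is at least $1/M$. Therefore $|\lambda|\lesssim\|e\times\nabla f\|_{L_2(Q)}$, and by (i) the same bound holds for $\|\nabla f\|_{L_2(Q)}$. Since $f$ vanishes on a face, the Poincar\'e and trace inequalities complete the proof.
\end{proof}

\end{document}
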